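\documentclass[10pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fixed-space parity and the Ize conjecture\\in equivariant bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

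\begin{document}
\maketitle

\begin{abstract}
The Ize conjecture asserts that when an equilibrium loses stability through an absolutely irreducible representation of a compact Lie group, new equilibria bifurcate, at least for generic families. We prove it for every group with infinite image. In that case some isotropy subgroup has an odd-dimensional fixed space, so no genericity is needed.

For finite groups the conjecture is false. We give an absolutely irreducible action of a group of order $160$ on $\R^8$, and an open set of equivariant families in which the origin loses stability and no equilibrium bifurcates. Counterexamples follow in every dimension divisible by eight. The earlier examples of Lauterbach and Matthews refuted only the statement about fixed spaces. Our vector field is an explicit cubic, and the proof uses no computer calculation.
\end{abstract}

{\small\tableofcontents}

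\section{Introduction}

In a one-parameter family of symmetric differential equations, a fully symmetric equilibrium may lose stability when a real eigenvalue passes through zero. Generically the symmetry group then acts absolutely irreducibly on the kernel of the linearization \cite{GSS}. This situation is called a steady-state bifurcation, and the standard tools do produce steady states from it. The equivariant branching lemma \cite{Cicogna,Vanderbauwhede} does so when a subgroup has a one-dimensional fixed space, and degree theory does so when a subgroup has an odd-dimensional one. Whether steady states appear for \emph{every} absolutely irreducible representation is the subject of a conjecture which Field \cite{Field96} attributes to Ize.

We answer this question in two parts. Theorem A shows that an odd-dimensional fixed space always exists if the group acts with infinite image. Theorem B gives a finite group for which, on an open set of families, no steady state bifurcates at all.

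\subsection{Odd fixed spaces for infinite groups}

Let a compact Lie group $G$ act orthogonally and non-trivially on a finite-dimensional real space $V$. Assume that the action is \emph{absolutely irreducible}, that is, the only linear maps commuting with $G$ are the real multiples of the identity. A \emph{bifurcation problem} on $V$ is a smooth map $X:V\times\R\to V$ satisfying the following conditions:
\begin{enumerate}[(H1)]
\item $X(gz,\lambda)=gX(z,\lambda)$ for all $g\in G$. This forces $X(0,\lambda)=0$ and $D_zX(0,\lambda)=\sigma(\lambda)I$ for a real function $\sigma$.
\item $\sigma(0)=0$ and $\sigma'(0)\ne0$.
\end{enumerate}
We write $\cX(V,G)$ for the space of bifurcation problems, with the topology of $C^\infty$ convergence on compact sets. We say that \emph{equilibria bifurcate} for $X$ if there are $(z_j,\lambda_j)\to(0,0)$ with $z_j\neq0$ and $X(z_j,\lambda_j)=0$. For $K\le G$, the space of vectors fixed by $K$ is denoted by $V^K$.

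Two statements go under Ize's name \cite{Field96,LM,Lauterbach}:
\begin{enumerate}[(I1)]
\item \emph{Algebraic form.} Some isotropy subgroup $H$ has $\dim V^H$ odd.
\item \emph{Bifurcation form.} Equilibria bifurcate for generic $X\in\cX(V,G)$.
\end{enumerate}
The first implies the second, and was proposed as a way of proving it.

\begin{theoremA}[Infinite groups]
Let $G$ act absolutely irreducibly on $V$, with infinite image in $O(V)$. Then the following hold:
\begin{enumerate}[(i)]
\item There is an isotropy subgroup $H\le G$ such that $\dim V^H$ is odd.
\item For every $X\in\cX(V,G)$, equilibria bifurcate inside $V^H$.
\end{enumerate}
\end{theoremA}

The proof takes place on the weight space of a longest weight of a maximal torus $T$. An Euler characteristic count gives a subgroup $K$ whose fixed space in that weight space has odd dimension. This dimension equals $\dim V^K-\dim V^{TK}$, so either $K$ or its overgroup $TK$ has an odd-dimensional fixed space in $V$.

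\subsection{Loss of stability without new equilibria}

Let $C:V\to V$ be a homogeneous cubic polynomial map. A \emph{real eigenvector} of $C$ is a vector $z\ne0$ with $C(z)\in\R z$. We denote by $\cU(V,G)$ the set of equivariant homogeneous cubic maps having no real eigenvector. By compactness of the unit sphere, this set is open in the space of all equivariant homogeneous cubic maps.

\begin{theoremB}[Failure for finite groups]
There is a group $G$ of order $160$, acting absolutely irreducibly on $V=\R^8$ and containing $-I$, for which the following hold:
\begin{enumerate}[(i)]
\item The set $\cU(V,G)$ is not empty.
\item If $X\in\cX(V,G)$ and the cubic Taylor term of $X(\cdot,0)$ at the origin lies in $\cU(V,G)$, then no equilibria bifurcate for $X$. These problems form a non-empty open subset of $\cX(V,G)$, so \textup{(I2)} is false.
\item For $C\in\cU(V,G)$ and all large $c$, the origin is the only equilibrium of
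\begin{equation}\label{eq:model}
 \dot z=\lambda z-c|z|^2z+C(z),
\end{equation}
for every $\lambda\in\R$. It attracts all solutions when $\lambda\le0$. When $\lambda>0$, every non-zero solution approaches a shell in which $|z|$ is comparable to $\sqrt\lambda$.
\end{enumerate}
For each $m\ge1$, the same statements hold for the wreath product $G\wr C_m$ acting on $\R^{8m}$.
\end{theoremB}

Since the group is finite, every relative equilibrium is an equilibrium. Hence the conjecture also fails if relative equilibria are allowed in (I2).

The mechanism is as follows. We write $V=\C^2\oplus\C^2$, with points $z=(x,y)$, and start from a cubic map whose real eigenvectors are exactly the non-zero vectors of the two summands. We then perturb it by terms of orders $\eps$, $\eps^2$ and $\eps^3$. By symmetry, an eigenvector of the perturbed map may be assumed to have $|x|=1$ and $|y|\le 1$, and then $y$ turns out to be small. Eliminating the small block leaves one complex number $Z$, which has to satisfy
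\[
 \Im Z=O(\eps^{3/2})\qquad\text{and}\qquad Z^2=-\eps+O(\eps^{3/2}).
\]
For small $\eps>0$ there is no such number.

\subsection{Relation to earlier work}

Lauterbach and Matthews \cite{LM} disproved (I1) with three infinite families of finite subgroups of $SO(4)$. They also showed that (I2) nevertheless holds for at least two of these families. Lauterbach \cite{Lauterbach} found an infinite family of counterexamples to (I1) in $\R^8$, and proved (I2) for its members. Further series were constructed, and their bifurcations studied, by Lauterbach and Schwenker \cite{LS}. Recently Ghanem \cite{Ghanem} gave a parity criterion which is sufficient for equivariant bifurcation. To our knowledge, no counterexample to (I2) was known, and (I1) had not been established for all infinite groups. The group of Theorem B may well occur in the computer searches reported in \cite{LM}. What we claim as new is the vector field, and the failure of (I2) that it implies.

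Our starting point was the paper of Garrisi, Portaluri and Wu \cite{GPW} on variational problems, two of whose devices have loose analogues here. One is to compare a count on a fixed space with the counts on the fixed spaces of overgroups. The other is to eliminate a block of variables until the sign of a single scalar decides the question. For a gradient family on an absolutely irreducible representation, the Morse index on $V^H$ jumps by $\dim V^H$, so equilibria bifurcate in every non-zero fixed space \cite[Theorem A(i)]{GPW}. Without a potential, degree theory sees only the parity of this jump. Theorem B shows that generic hypotheses cannot make up for the loss.

The count in Lemma~\ref{lem:parity} adapts the geometric approach to Brauer induction of Snaith \cite{Snaith} and Symonds \cite{Symonds}. Its conclusion is in the spirit of Serre's induction theorem for real characters \cite{Serre}. Lemmas~\ref{lem:degree} and~\ref{lem:isotropy} are classical.

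\subsection{Organization of the paper}

In Section 2 we recall the degree argument on fixed spaces, prove a parity lemma for groups containing antiunitary maps, and deduce Theorem A. Section 3, which can be read independently, constructs the group and the cubic map and proves Theorem B. Section 4 states two questions that remain open.

\section{Fixed-space parity and infinite groups}

\subsection{Fixed-point subspaces and the degree argument}

\begin{lemma}[Odd fixed spaces give bifurcation]\label{lem:degree}
If $\dim V^K$ is odd, then equilibria bifurcate inside $V^K$ for every $X\in\cX(V,G)$.
\end{lemma}
\begin{proof}
By equivariance, $X(\cdot,\lambda)$ maps $V^K$ into itself. If the claim fails, there are $r,\delta>0$ such that $X(z,\lambda)\ne0$ for $z\in V^K$, $0<|z|\le r$ and $|\lambda|\le\delta$. The Brouwer degree of $X(\cdot,\lambda)$ on the ball of radius $r$ in $V^K$ is then independent of $\lambda\in[-\delta,\delta]$. For small $\lambda\ne0$ it equals the sign of $\sigma(\lambda)^{\dim V^K}$, which changes at $\lambda=0$. This is a contradiction.
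\end{proof}

The next lemma is the usual argument from the theory of the Burnside ring \cite{tomDieck}. We use Illman's theorem \cite{Illman83} that a compact smooth $G$-manifold is a finite $G$-CW complex.

\begin{lemma}[Passing to an isotropy subgroup]\label{lem:isotropy}
If $\dim V^K$ is odd for a closed subgroup $K$, then $\dim V^H$ is odd for some isotropy subgroup $H$ of a non-zero vector.
\end{lemma}
\begin{proof}
Decompose the unit sphere $S\subset V$ into finitely many cells $G/H\times D^k$. For each conjugacy class $(H)$ that occurs, let $e_H$ be the sum of $(-1)^k$ over the cells of that type. For every closed subgroup $L$,
\begin{equation}\label{eq:burnside}
 \chi(S^L)=\sum_{(H)}e_H\,\chi\big((G/H)^L\big).
\end{equation}
The group $W_H=N_G(H)/H$ acts freely on the compact manifold $(G/H)^L$. If $W_H$ is infinite, it contains a circle, and the corresponding term of \eqref{eq:burnside} vanishes.

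Since $\chi(S^K)=2$, there is a class with $e_H\neq0$ and $W_H$ finite. Choose such a class which is maximal with respect to inclusion up to conjugacy. For $L=H$, only that class contributes to \eqref{eq:burnside}. Hence $\chi(S^H)=e_H|W_H|\ne0$, and $\dim V^H$ is odd.
\end{proof}

\subsection{A parity lemma for antiunitary actions}

\begin{lemma}[Odd real fixed spaces]\label{lem:parity}
Let $E$ be a finite-dimensional Hermitian space, and let $\Gamma$ be a group of unitary and antiunitary maps of $E$ containing the unit scalars $S^1$ as a subgroup of finite index. Suppose that the subgroup $\Gamma^+$ of unitary elements has index two and acts irreducibly over $\C$. Then $\dim_\R E^{K_0}$ is odd for some closed subgroup $K_0\le\Gamma$.
\end{lemma}
\begin{proof}
\emph{Step 1: A formula for the character.}
The finite group $\Gamma/S^1$ acts smoothly on the complex projective space $P(E)$. By \cite{Illman78} there is an invariant triangulation. After subdividing, we may assume that any element preserving a simplex fixes it pointwise.

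For an open simplex $c$, let $\Gamma_c^+$ be its stabilizer in $\Gamma^+$. This group acts on each line belonging to $c$ by a character $\theta_c$. The character does not depend on the line, because $c$ is connected. Put
\[
 E_c=\{e\in E: ge=\theta_c(g)e\ \text{ for all }g\in\Gamma_c^+\},\qquad m_c=\dim_\C E_c.
\]
The fixed set of $g\in\Gamma^+$ in $P(E)$ is the disjoint union of the projective spaces of its eigenspaces. Each of these is a subcomplex, and its Euler characteristic is the dimension of the eigenspace. Therefore
\begin{equation}\label{eq:trace}
 \tr g=\sum_{c:\ gc=c}(-1)^{\dim c}\,\theta_c(g).
\end{equation}

\emph{Step 2: A simplex with odd multiplicity.}
Multiply \eqref{eq:trace} by $\overline{\tr g}$ and average over $\Gamma^+$. The left side gives $1$, by irreducibility. The average of $\theta_c\,\overline{\tr}$ over $\Gamma_c^+$ is $m_c$, so we obtain
\begin{equation}\label{eq:one}
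 1=\sum_c(-1)^{\dim c}\frac{m_c}{[\Gamma^+:\Gamma_c^+]}
  =\sum_{\Gamma^+\text{-orbits }[c]}(-1)^{\dim c}\,m_c.
\end{equation}
An antiunitary $\gamma\in\Gamma$ maps $E_c$ onto $E_{\gamma c}$. Thus $\Gamma/\Gamma^+$ acts on the set of orbits as an involution preserving the terms of \eqref{eq:one}. Since the sum is odd, the involution fixes an orbit $[c]$ with $m_c$ odd. In other words, $c$ is fixed by an antiunitary element $\gamma_0\in\Gamma$.

\emph{Step 3: The subgroup.}
The map $\gamma_0$ preserves $E_c$ and each line of $c$. An antiunitary map of a complex line has square one, so $\theta_c(\gamma_0^2)=1$. Hence $\gamma_0$ is an antilinear involution of $E_c$, and its fixed space there has real dimension $m_c$.

The character $\theta_c$ is the identity on $S^1$. Therefore $\Gamma_c^+=S^1\cdot\ker\theta_c$, and the fixed space of $\ker\theta_c$ is $E_c$. The closed subgroup $K_0$ generated by $\ker\theta_c$ and $\gamma_0$ has $\dim_\R E^{K_0}=m_c$.
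\end{proof}

\subsection{Longest weights and proof of Theorem A}

We use the following standard facts about a compact connected Lie group \cite{BtD}. Maximal tori are conjugate. A non-zero weight vector annihilated by all positive root vectors generates an irreducible module, in which its weight has multiplicity one. The longest weights of that module are the conjugates of its highest weight under the Weyl group.

\begin{proof}[Proof of Theorem A]
Replacing $G$ by its image, we may assume that the action is faithful. Let $T$ be a maximal torus of the identity component $G^0$, and let $N=N_G(T)$. Then $T$ is non-trivial, $N/T$ is finite, and $G=NG^0$. An $\operatorname{Ad}(G)$-invariant inner product gives an $N$-invariant length on weights.

The complex representation $V_\C=V\otimes\C$ is irreducible. Let $\mu\ne0$ be one of its weights of maximal length, and let $E$ be the corresponding weight space. Denote by $N_\mu$ and $N_{\pm\mu}$ the stabilizers in $N$ of $\mu$ and of the set $\{\mu,-\mu\}$.

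\emph{Step 1: $N_\mu$ is irreducible on $E$ and has index two in $N_{\pm\mu}$.}
Choose positive roots for which $\mu$ is dominant. If $\alpha$ is a positive root, then $\mu+\alpha$ is longer than $\mu$ and so is not a weight. Thus every non-zero vector of $E$ is a highest weight vector.

Let $E'\subset E$ be a non-zero $N_\mu$-invariant subspace, and let $M$ be the span of $G^0E'$. By the facts recalled above, the weight spaces of $M$ of length $|\mu|$ are the spaces $nE'$ with $n\in N\cap G^0$. Irreducibility gives $V_\C=\sum_{n\in N}nM$. Consequently, for each weight $\nu$ with $|\nu|=|\mu|$, the $\nu$-weight space of $V_\C$ is spanned by the spaces $nE'$ with $n\in N$ and $n\mu=\nu$.

Taking $\nu=\mu$ gives $E'=E$. Since $V$ is real, $-\mu$ is also a weight, and taking $\nu=-\mu$ gives an element $n\in N$ with $n\mu=-\mu$.

\emph{Step 2: A subgroup with an odd fixed space in the weight space.}
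Let $U=V\cap(E\oplus\overline E)$. The projection $U\to E$ is a real isomorphism, and makes $U$ a complex vector space. On it, $T$ acts by the scalars $\mu(t)$, the group $N_\mu$ acts linearly, and the other elements of $N_{\pm\mu}$ act antilinearly. By Step 1, Lemma~\ref{lem:parity} applies to the image of $N_{\pm\mu}$. Let $K\le N_{\pm\mu}$ be the preimage of the subgroup that it provides. Then $\dim U^K$ is odd, and $K$ contains $T_\mu=\{t\in T:\mu(t)=1\}$.

\emph{Step 3: Comparison with the overgroup $TK$.}
A weight which is trivial on $T_\mu$ is an integer multiple of $\mu$. As $\mu$ has maximal length, such a weight is $0$ or $\pm\mu$. Hence $V^{T_\mu}=V^T\oplus U$. Both summands are $K$-invariant, so
\[
 \dim V^K=\dim V^{TK}+\dim U^K.
\]
One of $\dim V^K$ and $\dim V^{TK}$ is therefore odd. Lemma~\ref{lem:isotropy} gives (i), and Lemma~\ref{lem:degree} gives (ii).
\end{proof}

\section{A finite group with no bifurcating equilibria}

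\subsection{The representation}

On $\C^2$ we use the product $\ip ab=\bar a_1b_1+\bar a_2b_2$, which is linear in the second argument. For $x=(v,w)$ we put $x^\perp=(-\bar w,\bar v)$. This map is antilinear, commutes with $SU(2)$, and satisfies
\begin{equation}\label{eq:perp}
 (x^\perp)^\perp=-x,\qquad \ip{x}{x^\perp}=0,\qquad \ip{a^\perp}{b^\perp}=\ip ba .
\end{equation}
Let $Q_8\subset SU(2)$ be the quaternion group generated by
\[
 h_1(v,w)=(iv,-iw),\qquad h_2(v,w)=(-w,v).
\]
We regard $V=\C^2\oplus\C^2$ as $\R^8$, and let $Q_8$ act in the same way on both summands. With $\zeta=e^{2\pi i/5}$, define
\[
 \omega(x,y)=(\zeta x,\zeta^3y),\qquad \tau(x,y)=(y,x^\perp).
\]
Let $G\subset O(V)$ be the group generated by $Q_8$, $\omega$ and $\tau$.

\begin{lemma}[The group]\label{lem:group}
The group $G$ has order $160$, contains $-I$, and acts absolutely irreducibly on $V$.
\end{lemma}
\begin{proof}
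We have $\tau^4=-I$ and $\tau\omega\tau^{-1}=\omega^3$. Hence $\omega$ and $\tau$ generate a group $C_5\rtimes C_8$ of order $40$. This group commutes with $Q_8$ and meets it in $\{\pm I\}$, so $|G|=160$.

Let $M$ be a real linear map commuting with $G$. The map $\omega+\omega^{-1}$ acts on the two summands by different real scalars, so $M$ preserves them. On each summand $\omega-\omega^{-1}$ is a non-zero real multiple of $i$, so $M$ is complex linear. Since $Q_8$ is irreducible on $\C^2$, we get $M(x,y)=(a_1x,a_2y)$ with $a_1,a_2\in\C$. Finally, $M\tau=\tau M$ gives $a_1=a_2=\bar a_1$.
\end{proof}

\subsection{The cubic map}

For $x=(v,w)$ and $y$ in $\C^2$, set
\begin{gather*}
 p=\ip xy,\qquad q=\ip{x^\perp}{y},\qquad D=\diag(1,-1),\qquad s(x)=\ip{x^\perp}{Dx}=-2vw,\\
 f(x)=2(-w^3,\,v^3),\qquad g(x)=2(\bar vw^2,\,v^2\bar w).
\end{gather*}
For $\eps\ge0$ we define
\begin{equation}\label{eq:Phi}
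 \Phi_\eps(x,y)=p\,x^\perp+\eps\Big(\overline{s(x)}\,Dy+q\,y^\perp\Big)-\eps^2(1+\eps)\,g(x)-\eps^3f(y)^\perp
\end{equation}
and
\[
 F_\eps(x,y)=\big(\Phi_\eps(x,y),\ \Phi_\eps(y,x^\perp)\big).
\]
This is a homogeneous cubic polynomial map of $\R^8$.

\begin{lemma}[Equivariance]\label{lem:equivariance}
The map $F_\eps$ commutes with $G$. Its second component is
\begin{equation}\label{eq:second}
 \Phi_\eps(y,x^\perp)=\bar q\,y^\perp+\eps\Big(\overline{s(y)}\,Dx^\perp-p\,x\Big)-\eps^2(1+\eps)\,g(y)+\eps^3f(x).
\end{equation}
\end{lemma}
\begin{proof}
The scalars $p$ and $q$ are $SU(2)$-invariant. Substitution shows that $f$ and $g$ commute with $h_1$ and $h_2$. The element $h_1$ preserves $s$ and commutes with $D$, whereas $h_2$ changes the sign of $s$ and anticommutes with $D$. So each term of \eqref{eq:Phi} commutes with $Q_8$, and hence so does $F_\eps$.

The maps $f$ and $\Phi_\eps$ have real coefficients as polynomials in the coordinates and their conjugates. Since $x^\perp=h_2\bar x$, it follows that
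\begin{equation}\label{eq:perpequiv}
 f(x^\perp)=f(x)^\perp,\qquad \Phi_\eps(x^\perp,y^\perp)=\Phi_\eps(x,y)^\perp.
\end{equation}
The second identity says that $F_\eps\circ\tau=\tau\circ F_\eps$.

Under $(x,y)\mapsto(\zeta x,\zeta^3y)$, the five terms of \eqref{eq:Phi} are multiplied by the following powers of $\zeta$:
\[
\begin{array}{c|ccccc}
 \toprule
 \text{Term}&p\,x^\perp&\overline{s(x)}Dy&q\,y^\perp&g(x)&f(y)^\perp\\\midrule
 \text{Exponent}&2-1&-2+3&4-3&1&-9\\\bottomrule
\end{array}
\]
All these exponents equal $1$ modulo $5$, so $\Phi_\eps\circ\omega=\zeta\Phi_\eps$. The second component of $F_\eps$ is $\Phi_\eps\circ\tau$, and
$\Phi_\eps\circ\tau\circ\omega=\Phi_\eps\circ\omega^3\circ\tau=\zeta^3\,\Phi_\eps\circ\tau$. Thus $F_\eps$ commutes with $\omega$.

Finally, by \eqref{eq:perp}, replacing $(x,y)$ with $(y,x^\perp)$ replaces $p$ with $\bar q$ and $q$ with $p$. Also $-f(x^\perp)^\perp=f(x)$ by \eqref{eq:perpequiv}. This gives \eqref{eq:second}.
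\end{proof}

\subsection{The eigenvector equations in a moving frame}

Let $x=(v,w)$ be a unit vector. Then $x,x^\perp$ is a unitary basis of $\C^2$, and
\begin{equation}\label{eq:y}
 y=px+qx^\perp,\qquad y^\perp=-\bar qx+\bar px^\perp,\qquad |y|^2=|p|^2+|q|^2.
\end{equation}
We write $s=s(x)$ and introduce
\[
 u=|v|^2-|w|^2,\qquad A=2(v^4+w^4),\qquad B=2(v^3\bar w-\bar vw^3),\qquad W=4\Re(v^2\bar w^2).
\]
The numbers $u$ and $W$ are real, and $|s|^2=1-u^2$. Taking products with $x$ and $x^\perp$, we find
\begin{equation}\label{eq:frame}
\begin{aligned}
 Dx&=ux+sx^\perp,&\qquad f(x)&=Bx+Ax^\perp,\\
 Dx^\perp&=\bar sx-ux^\perp,& g(x)&=Wx+Bx^\perp.
\end{aligned}
\end{equation}
The same coefficient $B$ occurs in $f$ and in $g$, and the construction depends on this. From \eqref{eq:y} and \eqref{eq:frame},
\begin{equation}\label{eq:sy}
 Dy=(pu+q\bar s)x+(ps-qu)x^\perp,\qquad s(y)=p^2s-2pqu-q^2\bar s.
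\end{equation}

\begin{lemma}[Estimates near the zeros of $A$]\label{lem:A}
For every unit vector $x$,
\[
 2|u|\le|A|,\qquad |W|\le|A|,\qquad (B\bar s)^2=-1+O(|A|).
\]
\end{lemma}
\begin{proof}
First, $|A|\ge2\big||v|^4-|w|^4\big|=2|u|$. Next,
\[
 \Re\big(A\,\bar v^2\bar w^2\big)=\tfrac12\big(|v|^4+|w|^4\big)W,
\]
and $2|v|^2|w|^2\le|v|^4+|w|^4$. This gives $|W|\le|A|$.

Put $k=4v^2\bar w^2$, so that $\Re k=W$ and $|k|=1-u^2$. Using $|v|^2=(1+u)/2$ and $|w|^2=(1-u)/2$, we compute
\[
 B\bar s=-|v|^2k+|w|^2\bar k=-i\Im k-uW.
\]
Since $(\Im k)^2=(1-u^2)^2-W^2$, the last assertion follows from the first two.
\end{proof}

From now on, all constants in $O(\cdot)$ are absolute, and $\eps$ is small.

\begin{lemma}[The four scalar equations]\label{lem:equations}
Suppose that $F_\eps(x,y)=\kappa(x,y)$ with $\kappa\in\R$, $|x|=1$ and $|y|\le1$. Then
\begin{align}
 (1+\eps)(p-\eps^2B)&=\eps\big(pu^2+q\bar su-\bar pq\big)+O(\eps^3|y|^3),\label{eq:E1}\\
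 \kappa&=\eps\big(p\bar su+q\bar s^2-|q|^2\big)-\eps^2(1+\eps)W+O(\eps^3|y|^3),\label{eq:E2}\\
 \bar q^{\,2}&=\eps\,\overline{s(y)}\,\bar s-\eps(p-\eps^2B)-\kappa p+O(\eps^2|y|^3),\label{eq:E3}\\
 \eps^3A&=\kappa q-\bar p\bar q+\eps\,\overline{s(y)}\,u+O(\eps^2|y|^3).\label{eq:E4}
\end{align}
\end{lemma}
\begin{proof}
Insert \eqref{eq:y}--\eqref{eq:sy} into \eqref{eq:Phi} and \eqref{eq:second}. The terms containing $f(y)$ and $g(y)$ go into the remainders, and we obtain
\begin{align*}
 \Phi_\eps(x,y)={}&\Big[\eps\big(p\bar su+q\bar s^2-|q|^2\big)-\eps^2(1+\eps)W\Big]x\\
 &+\Big[p+\eps\big(p|s|^2-q\bar su+\bar pq\big)-\eps^2(1+\eps)B\Big]x^\perp+O(\eps^3|y|^3),\\
 \Phi_\eps(y,x^\perp)={}&\Big[-\bar q^{\,2}+\eps\big(\overline{s(y)}\,\bar s-p\big)+\eps^3B\Big]x
 +\Big[\bar p\bar q-\eps\,\overline{s(y)}\,u+\eps^3A\Big]x^\perp+O(\eps^2|y|^3).
\end{align*}
The four brackets must equal $\kappa$, $0$, $\kappa p$ and $\kappa q$, up to the remainders. With $|s|^2=1-u^2$, these conditions are \eqref{eq:E2}, \eqref{eq:E1}, \eqref{eq:E3} and \eqref{eq:E4}, in that order.
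\end{proof}

\subsection{Elimination of the small block}

\begin{proposition}[Absence of real eigenvectors]\label{prop:main}
There is $\eps_0>0$ such that $F_\eps$ has no real eigenvector for $0<\eps<\eps_0$.
\end{proposition}
\begin{proof}
Suppose that $(x,y)$ is a real eigenvector. Applying $\tau$ if necessary and rescaling, we may assume that $|x|=1$ and $|y|\le1$. Lemma~\ref{lem:equations} then applies.

\emph{Step 1: The block $y$ has size $O(\eps^2)$.}
Equations \eqref{eq:E1} and \eqref{eq:E2} give
\[
 p-\eps^2B=O(\eps|y|),\qquad \kappa=O(\eps|y|+\eps^2).
\]
In particular $|p|^2=O(\eps^2|y|^2+\eps^4)$. By \eqref{eq:E3}, $|q|^2=O(\eps|y|^2+\eps^2|y|)$. Adding the two bounds, we get
\[
 |y|^2=O\big(\eps|y|^2+\eps^2|y|+\eps^4\big).
\]
For small $\eps$ the first term is absorbed by the left side, and so $|y|=O(\eps^2)$. We may therefore write
\[
 p=\eps^2P,\qquad q=\eps^2Q,\qquad P,Q=O(1),
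\]
and we have $\kappa=O(\eps^2)$.

\emph{Step 2: The point $x$ is close to the zero set of $A$.}
Dividing \eqref{eq:E4} by $\eps^3$ gives $A=O(\eps|Q|+\eps^2|u|+\eps^5)$. By Lemma~\ref{lem:A}, the term $\eps^2|u|$ can be absorbed, and
\begin{equation}\label{eq:small}
 |A|+|u|+|W|=O(\eps|Q|+\eps^5).
\end{equation}

\emph{Step 3: The square of $Q$.}
We return to \eqref{eq:E1} and \eqref{eq:E2}. Using \eqref{eq:small} and $Q=O(1)$, we find
\begin{align*}
 P-B&=O\big(\eps u^2+\eps|Q||u|+\eps^3|Q|+\eps^7\big)=O(\eps^2|Q|+\eps^6),\\
 \kappa&=O\big(\eps^3|u|+\eps^3|Q|+\eps^2|W|+\eps^9\big)=O(\eps^3|Q|+\eps^7).
\end{align*}
By \eqref{eq:sy}, $s(y)=\eps^4\big(P^2s+O(|Q|)\big)$. Dividing \eqref{eq:E3} by $\eps^4$, we obtain
\begin{align*}
 \bar Q^2&=\eps\bar P^2\bar s^2+O(\eps|Q|)-\eps^{-1}(P-B)-\eps^{-2}\kappa P+O(\eps^4)\\
 &=\eps\bar B^2\bar s^2+O(\eps|Q|+\eps^4).
\end{align*}
It follows that $Q=O(\eps^{1/2})$, and then that
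\begin{equation}\label{eq:Qsquare}
 Q^2=\eps B^2s^2+O(\eps^{3/2}),\qquad |A|+|u|=O(\eps^{3/2}).
\end{equation}

\emph{Step 4: The sign contradiction.}
Put $Z=Q\bar s^2$. By \eqref{eq:Qsquare}, Lemma~\ref{lem:A} and $|s|^2=1-u^2$,
\begin{equation}\label{eq:Zsquare}
 Z^2=\eps\,|s|^4(B\bar s)^2+O(\eps^{3/2})=-\eps+O(\eps^{3/2}).
\end{equation}
On the other hand, $\kappa$ and $W$ are real. The imaginary part of \eqref{eq:E2}, divided by $\eps^3$, reads
\[
 \Im Z=-u\,\Im(P\bar s)+O(\eps^6)=O(\eps^{3/2}).
\]
Therefore $\Re(Z^2)\ge-(\Im Z)^2\ge-C\eps^3$ for an absolute constant $C$. For small $\eps$ this contradicts \eqref{eq:Zsquare}.
\end{proof}

\begin{remark}
At $\eps=0$ we have $F_0=(px^\perp,\bar qy^\perp)$ and $|p|^2+|q|^2=|x|^2|y|^2$. The real eigenvectors of norm one then form the two spheres $\{x=0\}$ and $\{y=0\}$. If $y$ were a non-degenerate normal direction, a perturbation would leave a nearby invariant sphere. Here $q$ enters the equations quadratically at leading order. This is what turns the existence of an eigenvector into a question about the sign of a square.
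\end{remark}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Let $G$ be the group of Lemma~\ref{lem:group}. Item (i) follows from Lemma~\ref{lem:equivariance} and Proposition~\ref{prop:main}.

For (ii), let $X\in\cX(V,G)$ have cubic term $C\in\cU(V,G)$. Since $-I\in G$, the map $X$ is odd in $z$, and so
\[
 X(z,\lambda)=\sigma(\lambda)z+C(z)+O\big(|\lambda||z|^3+|z|^5\big),
\]
with a constant depending on $X$. For $z\neq0$, let $\pi_z$ be the orthogonal projection onto the orthogonal complement of $\R z$. By compactness and homogeneity, $|\pi_zC(z)|\ge\delta|z|^3$ for some $\delta>0$. Hence
\[
 |\pi_zX(z,\lambda)|\ge\tfrac12\delta|z|^3>0
\]
for all $(z,\lambda)$ near $(0,0)$ with $z\ne0$. Thus no equilibria bifurcate. The cubic term depends continuously on $X$, so the problems with cubic term in $\cU(V,G)$ form an open set. This set contains $\lambda z+F_\eps(z)$ for small $\eps>0$.

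For (iii), a non-zero equilibrium of \eqref{eq:model} would be a real eigenvector of $C$, so there is none. Let $c_0=\max_{|z|=1}|C(z)|$ and $c>c_0$. Along solutions,
\[
 \lambda|z|^2-(c+c_0)|z|^4\le\frac12\frac{d}{dt}|z|^2\le\lambda|z|^2-(c-c_0)|z|^4.
\]
For $\lambda\le0$, all solutions therefore tend to the origin. For $\lambda>0$, every non-zero solution approaches the shell $\lambda/(c+c_0)\le|z|^2\le\lambda/(c-c_0)$.

Finally, let $G\wr C_m$ act on $V^m$, with $G^m$ acting factor by factor and $C_m$ permuting the factors cyclically. This group contains $-I$. The factors are pairwise inequivalent absolutely irreducible representations of $G^m$. A commuting map is therefore a real scalar on each factor, and the cyclic permutation forces these scalars to agree. So the action is absolutely irreducible. The cubic map
\[
 (z_1,\dots,z_m)\longmapsto\big(F_\eps(z_1),\dots,F_\eps(z_m)\big)
\]
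is equivariant. It has no real eigenvector, because any non-zero component of one would be a real eigenvector of $F_\eps$. This proves (i) for the wreath product, and the proofs of (ii) and (iii) apply unchanged.
\end{proof}

\section{Concluding remarks and open problems}

Theorems A and B show that both forms of the conjecture hold for infinite groups, and that the bifurcation form fails for some finite ones. We mention two questions that our arguments do not answer.

The first concerns the dimensions in which (I2) can fail. By Lemma~\ref{lem:degree}, the dimension of a counterexample is even, as are the dimensions of all its fixed spaces. We have examples in every dimension divisible by eight. We do not know whether (I2) can fail in dimension four, where \cite{LM} shows that (I1) does, or in dimensions congruent to two modulo four.

The second concerns the dynamics that takes the place of the missing equilibria. For $\lambda>0$, equation \eqref{eq:model} has a compact attracting set of size comparable to $\sqrt\lambda$ which contains no equilibrium. It would be interesting to know whether, for every absolutely irreducible representation, a generic loss of stability creates at least an equilibrium or a periodic orbit.

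\begin{thebibliography}{99}

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of Compact Lie Groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Cicogna}
G.~Cicogna, Symmetry breakdown from bifurcation, \emph{Lett. Nuovo Cimento} 31 (1981), 600--602.

\bibitem{tomDieck}
T.~tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{Field96}
M.~Field, Symmetry breaking for compact Lie groups, \emph{Mem. Amer. Math. Soc.} 120 (1996), no.~574.

\bibitem{GPW}
D.~Garrisi, A.~Portaluri and L.~Wu, Fixed-space indices and symmetry breaking in variational problems, arXiv:2611.19490 (2026).

\bibitem{Ghanem}
Z.~Ghanem, The Ize conjecture redux: a parity criterion for global equivariant bifurcation guarantees, arXiv:2606.05425 (2026).

\bibitem{GSS}
M.~Golubitsky, I.~Stewart and D.~G.~Schaeffer, \emph{Singularities and Groups in Bifurcation Theory, Vol.~II}, Springer, 1988.

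\bibitem{Illman78}
S.~Illman, Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group, \emph{Math. Ann.} 233 (1978), 199--220.

\bibitem{Illman83}
S.~Illman, The equivariant triangulation theorem for actions of compact Lie groups, \emph{Math. Ann.} 262 (1983), 487--501.

\bibitem{Lauterbach}
R.~Lauterbach, Equivariant bifurcation and absolute irreducibility in $\R^8$: a contribution to Ize conjecture and related bifurcations, \emph{J. Dynam. Differential Equations} 27 (2015), 841--861.

\bibitem{LM}
R.~Lauterbach and P.~Matthews, Do absolutely irreducible group actions have odd dimensional fixed point spaces?, arXiv:1011.3986 (2010).

\bibitem{LS}
R.~Lauterbach and S.~N.~Schwenker, Equivariant bifurcations in four-dimensional fixed point spaces, \emph{Dyn. Syst.} 32 (2017), 117--147.

\bibitem{Serre}
J.-P.~Serre, Conducteurs d'Artin des caract\`eres r\'eels, \emph{Invent. Math.} 14 (1971), 173--183.

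\bibitem{Snaith}
V.~Snaith, Explicit Brauer induction, \emph{Invent. Math.} 94 (1988), 455--478.

\bibitem{Symonds}
P.~Symonds, A splitting principle for group representations, \emph{Comment. Math. Helv.} 66 (1991), 169--184.

\bibitem{Vanderbauwhede}
A.~Vanderbauwhede, \emph{Local Bifurcation and Symmetry}, Research Notes in Mathematics 75, Pitman, 1982.

\end{thebibliography}
\end{document}
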